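\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\Dom}{\mathscr O}
\newcommand{\F}{\mathscr F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Sm}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
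\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Stochastic maximal regularity with VMO coefficients]{Stochastic maximal $L^p(L^q)$-regularity for second order systems with VMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study second order stochastic parabolic systems with gradient noise on $\R^d$ and on $\T^d$. The coefficients are measurable in $(t,\omega)$, and both the drift and the noise coefficients have small mean oscillation in space. We prove maximal regularity in $L^r(\Omega;L^p(0,T;H^{1,q}))$ for $p>2$, $q\ge2$ and $r>0$, with Muckenhoupt weights in time and space. Every other order of smoothness is covered under a pointwise multiplier condition. The noise matrices need not be diagonal. If they are symmetric, the classical parabolicity condition suffices. In general we use a condition depending on $\max\{p,q,r\}$, and we show that this exponent cannot be lowered. The proof combines energy estimates localized in space and frequency with a stochastic Gronwall inequality in mixed norms.
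\end{abstract}

\maketitle

\section{Introduction}

Let $\Dom$ be $\R^d$ or $\T^d$. We study the linear system
\begin{equation}\label{eq:main}
\begin{cases}
\mathrm du+\A u\dd t=f\dd t+\sum_{n\ge1}(\B_nu+g_n)\dd W^n_t,&\text{on }\Dom,\\
u(0)=u_0,&\text{on }\Dom,
\end{cases}
\end{equation}
where $(W^n)_{n\ge1}$ are independent Brownian motions, $u$ has $m$ components, and
\begin{equation}\label{eq:ops}
\A u=-\sum_{i,l=1}^d\partial_i(a^{i,l}\partial_lu),\qquad \B_nu=\sum_{l=1}^db^l_n\partial_lu .
\end{equation}
The $m\times m$ matrices $a^{i,l}$ and $b^l_n$ depend on $(t,\omega,x)$. We seek maximal regularity estimates with different exponents $p$ in time and $q$ in space. Such estimates are the linear input of the theory of nonlinear SPDEs in critical spaces, see the survey \cite{AVs}.

For deterministic systems, Dong and Kim \cite{DK} proved weighted $L^p(L^q)$-estimates for coefficients in Krylov's class $\mathrm{VMO}_x$ \cite{K07}. Less is known for \eqref{eq:main}. The case $p=q$ goes back to Krylov \cite{K99}. For scalar equations and $p=q$, he later allowed a VMO condition on $a$, while keeping $b$ continuous \cite{K09}. Mixed norms with $b=0$ or $b$ small are treated in \cite{NVW,LV}. Portal and Veraar \cite{PV} obtained mixed norm estimates for $a\in\mathrm{VMO}_x$ and $b=0$, and also for $x$-independent $a$ and $b$. For scalar equations with merely measurable coefficients there are estimates for $p,q$ close to $2$, see \cite[Appendix A]{Agr}.

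For general $p\ne q$ and an $x$-dependent gradient noise which is not small, the strongest result that we know is due to Agresti and Veraar \cite[Theorems 5.2 and 5.3]{AV}. They estimate $u$ in $L^p((0,T)\times\Omega,t^\kappa\dd t;H^{2+\sigma,q}(\T^d))$ for H\"older continuous coefficients and diagonal matrices $b^l_n$. On $\R^d$ they need the coefficients to become constant at infinity. They also point out that the approach of \cite{DK} did not seem available for SPDEs.

The $L^p$-theory of systems has likewise been confined to diagonal or nearly diagonal noise \cite{MR,KL}. Without some structure, the parabolicity condition has to depend on the moment that is estimated \cite{BV,KL}. Du, Liu and Zhang \cite{DLZ} introduced such a condition and built a Schauder theory on it. See \cite{GHV} for the variational setting.

Our main result, Theorem \ref{t:main}, extends the theorems of \cite{AV} in four directions.
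\begin{enumerate}[(1)]
\item For $\sigma=-1$, H\"older continuity of $a$ and $b$ is replaced by small mean oscillation in $x$, averaged in time. For other $\sigma$ we also ask that the coefficients are pointwise multipliers on a space of order slightly beyond $1+\sigma$.
\item On $\R^d$ there is no condition at infinity.
\item The matrices $b^l_n$ may be arbitrary, subject to a parabolicity condition which is implied by that of \cite{DLZ}. For symmetric matrices it is the classical condition.
\item The moment $r$ is independent of $p$, and all weights $w\in A_{p/2}$ in time and $v\in A_q$ in space are allowed.
\end{enumerate}
To our knowledge, (1) and (3) are new even for $p=q=r$ without weights. Section \ref{s:opt} shows that neither the exponent in the parabolicity condition nor the order in the multiplier condition can be lowered.

The proof uses neither stochastic flows nor a known maximal regularity result. We freeze the coefficients separately at each point and each dyadic frequency, and derive a scalar It\^o inequality for the local energy. Section \ref{s:gronwall} turns these inequalities into a mixed norm estimate. The freezing error is a commutator. It need not be small at a fixed time, but it is small on functions whose part at frequency $2^j$ varies on the time scale $4^{-j}$ (Section \ref{s:comm}). Solutions have this property up to a small error.

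Several ingredients are borrowed. Paraproducts and frequency localized energy estimates are standard in paradifferential calculus \cite{Bony,BCD}; for a recent use with rough deterministic parabolic equations see \cite{Yuan}. The link between commutators and BMO is that of \cite{CRW}. Lemma \ref{l:gronwall} is in the spirit of the stochastic Gronwall lemma \cite{Sch} and of Fefferman--Stein inequalities for martingales \cite{ZK}. Interpolating smallness with the help of reverse H\"older inequalities follows \cite{HL}.

We end the introduction with a special case of Theorem \ref{t:main}. For a bounded function $c$ on $\R\times\Dom$ and $\rho>0$ set
\begin{equation}\label{eq:osc}
[c]_\rho:=\sup_{0<R\le\rho}\ \sup_{t,x}\ \frac1{R^2|B_R|^2}\int_t^{t+R^2}\!\!\int_{B_R(x)}\int_{B_R(x)}|c(t',y)-c(t',z)|\dd y\dd z\dd t'.
\end{equation}
Coefficients are extended by zero for $t\notin[0,T]$, and $b$ is measured in the $\ell^2$-norm with respect to $n$. For $\xi\in\R^d$ put
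\[
A(\xi):=\sum_{i,l}a^{i,l}\xi_i\xi_l,\qquad B_n(\xi):=\sum_lb^l_n\xi_l .
\]

\begin{assumption}\label{a:intro}
The coefficients $a$ and $b$ are real, uniformly bounded and progressively measurable, and the matrices $b^l_n$ are symmetric. One has $\operatorname{ess\,sup}_\omega([a]_\rho+[b]_\rho)\to0$ as $\rho\downarrow0$. For some $\vartheta>0$,
\[
A(\xi)\eta\cdot\eta-\frac12\sum_{n\ge1}|B_n(\xi)\eta|^2\ge\vartheta|\xi|^2|\eta|^2,\qquad \xi\in\R^d,\ \eta\in\R^m .
\]
\end{assumption}

\begin{theorem}\label{t:intro}
Let Assumption \ref{a:intro} hold. Let $p\in(2,\infty)$ and $q\in[2,\infty)$, or $p=q=2$. Let $r\in(0,\infty)$, $w\in A_{p/2}$ and $v\in A_q$. Then for $u_0=0$ and all progressively measurable $f,g$ for which the right-hand side below is finite, \eqref{eq:main} has a unique strong solution, and
\[
\|u\|_{L^r(\Omega;L^p_w(0,T;H^{1,q}_v))}\lesssim\|f\|_{L^r(\Omega;L^p_w(0,T;H^{-1,q}_v))}+\|g\|_{L^r(\Omega;L^p_w(0,T;L^q_v(\ell^2)))}.
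\]
\end{theorem}

\section{Preliminaries}

\subsection{Function spaces}
Functions and weights on $\T^d$ are identified with periodic ones on $\R^d$. Balls, convolutions and maximal functions are always taken on $\R^d$. We write $L^p_w$, $L^q_v$ and $H^{s,q}_v$ for the Lebesgue and Bessel potential spaces with respect to $w\dd t$ and $v\dd x$. The uncentered maximal operators in $t$ and in $x$ are $\M_t$ and $\M_x$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$.

Fix a real even $\chi\in C_c^\infty(\R^d)$ with $\chi=1$ on $\{|\xi|\le1\}$ and $\chi=0$ on $\{|\xi|\ge2\}$. Put $P_0=\chi(D)$ and $P_j=\chi(2^{-j}D)-\chi(2^{1-j}D)$ for $j\ge1$. A sequence $(h_j)_{j\ge0}$ is called \emph{dyadic} if $h_j$ has spectrum in the support of the symbol of $P_j$. For $j\ge1$ this support lies in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Let $Q_j(x)$ be the dyadic cube of side $2^{-j}$ containing $x$, and $I_j(t)$ the dyadic interval of length $4^{-j}$ containing $t$.

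We use the following standard facts for functions with values in a Hilbert space. Here $p,q\in(1,\infty)$, $w\in A_p(\R)$, $v\in A_q(\R^d)$ and $s\in\R$.
\begin{enumerate}[(F1)]
\item $\|h\|_{H^{s,q}_v}\eqsim\|(2^{js}P_jh)_j\|_{L^q_v(\ell^2)}$, and $\|\sum_jh_j\|_{H^{s,q}_v}\lesssim\|(2^{js}h_j)_j\|_{L^q_v(\ell^2)}$ for dyadic $(h_j)$. Hence the spaces $H^{s,q}_v$ form a complex interpolation scale in $s$. See \cite{Bui,Tri}.
\item $\M_x$ is bounded on $L^q_v(\ell^2)$, and $\M_t$ is bounded on $L^p_w(\R;L^q(S;\ell^2))$ for every $\sigma$-finite measure space $S$. See \cite{AJ,CMP}.
\item (Peetre's inequality \cite{Tri}.) If $h$ has spectrum in $\{|\xi|\le2^{j+2}\}$, then $|h(y)|\lesssim(1+2^j|x-y|)^d\M_xh(x)$.
\item (Carleson's lemma \cite{Stein}.) Let $m_k\ge0$ satisfy $\sum_{k\ge j}\int_Qm_k\le C_0|Q|$ for all dyadic cubes $Q$ of side $2^{-j}$, $j\ge J$. Then
\[
\sum_{j\ge J}\int m_j|h_j|^2\le C_0\int\sup_{j\ge J}\sup_{Q_j(x)}|h_j|^2\dd x .
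\]
The same holds on $\R\times\Dom$ with the parabolic cubes $I_j(t)\times Q_j(x)$.
\end{enumerate}
Let $(h_k)$ be dyadic with sum $h$. For $j\ge3$ one has $\sum_{k\le j-3}h_k=\chi(2^{2-j}D)(h-h_{j-2}-h_{j-1})$, which is bounded by $C(\M_xh+\sup_k\M_xh_k)$. Therefore
\begin{equation}\label{eq:partial}
\Big\|\sup_j\Big|\sum_{k\le j-3}h_k\Big|\Big\|_{L^2}\lesssim\|(h_k)_k\|_{L^2(\ell^2)}.
\end{equation}

\subsection{Probabilistic tools and strong solutions}
The filtration $(\F_t)_{t\ge0}$ satisfies the usual conditions, $\E_t$ is the conditional expectation given $\F_t$, and $T\in(0,\infty)$. Two further results are needed.
\begin{enumerate}[(F1)]\setcounter{enumi}{4}
\item (Lattice Doob inequality \cite[Lemma 3.1 and Theorem 3.2]{VY}.) If $E$ is a UMD Banach function space and $r\in(1,\infty)$, then $\|\sup_t|\E_th|\|_{L^r(\Omega;E)}\lesssim\|h\|_{L^r(\Omega;E)}$. The supremum is taken pointwise in $E$. This applies to iterated Lebesgue spaces with exponents in $(1,\infty)$.
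\item (Lenglart's inequality \cite[Proposition IV.4.7]{RY}.) Let $Y,Z$ be continuous increasing adapted processes starting at $0$, with $\E Y_\tau\le\E Z_\tau$ for all stopping times $\tau\le T$. Then $\E Y_T^\alpha\le\frac{2-\alpha}{1-\alpha}\E Z_T^\alpha$ for $\alpha\in(0,1)$.
\end{enumerate}
We call $(p,q)$ \emph{admissible} if $p\in(2,\infty)$ and $q\in[2,\infty)$, or if $p=q=2$. For admissible $(p,q)$ and $w\in A_{p/2}$ one has $L^p_w(0,T)\hookrightarrow L^2(0,T)$, and $H^{s,q}_v$ is a UMD space of type $2$. So progressively measurable processes with paths in $L^p_w(0,T;H^{s,q}_v(\ell^2))$ are stochastically integrable in $H^{s,q}_v$.

Let $\tau\le T$ be a stopping time. A \emph{strong solution} of \eqref{eq:main} on $[0,\tau]$ is a progressively measurable process with paths in $L^p_w(0,\tau;H^{2+\sigma,q}_v)\cap C([0,\tau];H^{\sigma,q}_v)$ which satisfies the integrated form of \eqref{eq:main} in $H^{\sigma,q}_v$.

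\section{A stochastic Gronwall inequality}\label{s:gronwall}

Let $\nu>1$ and $\mu\ge0$. We write $(X,H)\in\G(\nu,\mu)$ if the following holds. The process $H\ge0$ is progressively measurable, and $X\ge0$ is an It\^o process with $X_0=0$ and $\mathrm dX=D\dd t+\sum_nY_n\dd W^n$. Moreover, a.e.\ on $(0,T)\times\Omega$, one has $Y=0$ where $X=0$, and
\begin{equation}\label{eq:G}
D+\frac{\nu-1}2\,\frac{|Y|^2_{\ell^2}}X\le-\mu X+H\qquad(\text{with }0/0:=0).
\end{equation}
For a bounded random variable $h\ge0$ put $h^*:=\sup_t(\E_th^{\nu'})^{1/\nu'}$, where $\nu'$ is the conjugate exponent of $\nu$.

\begin{lemma}\label{l:gronwall}
If $(X,H)\in\G(\nu,\mu)$, then for $t\le T$ and all bounded $h\ge0$,
\[
\E[X_th]\le\E\Big[h^*\int_0^te^{-\mu(t-t')}H_{t'}\dd t'\Big].
\]
\end{lemma}

\begin{proof}
Multiplying $X$ and $H$ by $e^{\mu t}$, we may assume $\mu=0$. Let $\eps>0$ and set
\[
\beta=\frac Y{X+\eps},\qquad\mathcal E_t=\exp\Big(\sum_n\int_0^t\beta_n\dd W^n-\frac\nu2\int_0^t|\beta|^2\dd t'\Big).
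\]
Then $\mathcal E^\nu$ is a positive local martingale, so $\E_{t'}(\mathcal E_t/\mathcal E_{t'})^\nu\le1$ for $t'\le t$. By It\^o's formula and \eqref{eq:G},
\[
\mathrm d\frac{X+\eps}{\mathcal E}=\frac1{\mathcal E}\Big(D+\frac{\nu-1}2\frac{|Y|^2}{X+\eps}\Big)\dd t\le\frac H{\mathcal E}\dd t .
\]
Thus $X_t\le\eps\mathcal E_t+\int_0^t(\mathcal E_t/\mathcal E_{t'})H_{t'}\dd t'$ pathwise. The conditional H\"older inequality gives $\E_{t'}[h\,\mathcal E_t/\mathcal E_{t'}]\le(\E_{t'}h^{\nu'})^{1/\nu'}\le h^*$. Since $H$ is adapted, we obtain
\[
\E[X_th]\le\eps\|h\|_\infty+\E\Big[h^*\int_0^tH_{t'}\dd t'\Big].
\]
Let $\eps\downarrow0$.
\end{proof}

\begin{proposition}\label{p:gronwall}
Let $(p,q)$ be admissible, $w\in A_{p/2}$, $\gamma>2$ and $\max\{p,q\}\le\gamma<2\nu$. Let $S$ be a $\sigma$-finite measure space and put
\[
\X=L^\gamma(\Omega;L^p_w(0,T;L^q(S;\ell^2))).
\]
Let $\mu_j>0$, and let $X_j,H_j$ be measurable on $\Omega\times[0,T]\times S$ with $(X_j(\cdot,x),H_j(\cdot,x))\in\G(\nu,\mu_j)$ for a.e.\ $x\in S$. Then
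\[
\|(\sqrt{\mu_jX_j})_j\|_\X\le C\|(\sqrt{H_j})_j\|_\X,
\]
where $C$ depends only on $p,q,\gamma,\nu$ and $[w]_{A_{p/2}}$.
\end{proposition}

\begin{proof}
The square of the left-hand side is the norm of $\sum_j\mu_jX_j$ in $L^{\gamma/2}(\Omega;L^{p/2}_w(L^{q/2}(S)))$. We compute it with the pairing $\langle Z,h\rangle=\E\int_0^T\int_SZh\dd x\,w\dd t$ against simple functions $h\ge0$ in the unit ball of
\[
\mathbb Y=L^{(\gamma/2)'}(\Omega;L^{(p/2)'}_w(L^{(q/2)'}(S))).
\]
If $q=2$, it suffices to take $h$ independent of $x$. If $p=q=2$, it suffices to take $h$ independent of $(t,x)$. After dropping these variables, all exponents of $\mathbb Y$ lie in $(\nu',\infty)$. Define $h^*$ pointwise in $(t,x)$. Applying (F5) to $h^{\nu'}$ gives $\|h^*\|_{\mathbb Y}\le C$.

Extend $h^*$ by zero in time. Lemma \ref{l:gronwall} at each $(j,t,x)$ and Tonelli's theorem yield
\begin{align*}
\Big\langle\sum_j\mu_jX_j,h\Big\rangle
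&\le\E\int_0^T\!\!\int_S\sum_jH_j(t',x)\int_{t'}^\infty\mu_je^{-\mu_j(t-t')}h^*(t,x)w(t)\dd t\dd x\dd t'\\
&\le\Big\langle\sum_jH_j,\,w^{-1}\M_t(wh^*)\Big\rangle .
\end{align*}
It remains to see that $\|w^{-1}\M_t(wh^*)\|_{\mathbb Y}\le C$. For $p>2$ this follows from (F2), because $w^{1-(p/2)'}\in A_{(p/2)'}$. For $p=2$ it follows from $\M_tw\le[w]_{A_1}w$.
\end{proof}

\begin{corollary}\label{c:OU}
Let $\X$ be as above and $\mu_j>0$. Suppose that for a.e.\ $x$ the $\C^m$-valued processes $z_j(\cdot,x)$ satisfy $z_j(0)=0$ and $\mathrm dz_j=(-\mu_jz_j+\Phi_j)\dd t+\sum_n\Gamma_{j,n}\dd W^n$. Then
\[
\|(\mu_j^{1/2}z_j)_j\|_\X\le C\|(\mu_j^{-1/2}\Phi_j)_j\|_\X+C\|(|\Gamma_j|_{\ell^2})_j\|_\X .
\]
\end{corollary}

\begin{proof}
By It\^o's formula, $\big(|z_j|^2,\ \mu_j^{-1}|\Phi_j|^2+(2\nu-1)|\Gamma_j|^2_{\ell^2}\big)\in\G(\nu,\mu_j)$ for every $\nu>1$.
\end{proof}

\section{A commutator estimate}\label{s:comm}

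This section is deterministic. Fix $p,q\in[2,\infty)$, $w\in A_p$, $v\in A_q$, $M\ge1$ and $\theta>1$. Let $c:\R\times\Dom\to\ell^2$ be measurable; scalar functions are a special case. We say that $c$ satisfies $(\mathrm M_s)$ if for all $t$,
\begin{equation}\tag{$\mathrm M_s$}
\|c(t)\|_{L^\infty}\le M\qquad\text{and}\qquad\|c(t)h\|_{H^{\theta s,q}_v(\ell^2)}\le M\|h\|_{H^{\theta s,q}_v},\quad h\in C_c^\infty(\Dom).
\end{equation}
Condition $(\mathrm M_0)$ only says that $c$ is bounded. By interpolation, $(\mathrm M_s)$ implies that multiplication by $c(t)$ extends to a bounded operator from $H^{s,q}_v$ to $H^{s,q}_v(\ell^2)$.

Fix a Schwartz function $\zeta\ge0$ with integral $1$ and spectrum in the unit ball. For a parameter $K\ge1$ define
\[
c_j:=(2^j/K)^d\,\zeta(2^j\cdot/K)*_xc,\qquad R^c_jh:=P_j(ch)-c_jP_jh .
\]
Then $R_j^ch$ has spectrum in $\{|\xi|\le2^{j+2}\}$, and
\begin{equation}\label{eq:cj}
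|c_j|\le M,\qquad|\nabla c_j|\le CM2^j/K .
\end{equation}
For parameters $L\ge1$ and $\lambda\ge0$ define the time smoothing
\begin{equation}\label{eq:T}
\Sm h:=\sum_{k\ge0}\K_k*_tP_kh,\qquad\K_k(t):=L4^ke^{-(\lambda+L4^k)t}\one_{t>0}.
\end{equation}

\begin{proposition}\label{p:comm}
Let $s\in\R$ and let $c$ satisfy $(\mathrm M_s)$.
\begin{enumerate}[{\rm(1)}]
\item $\|(2^{js}R_j^ch)_j\|_{L^q_v(\ell^2)}\le C\|h\|_{H^{s,q}_v}$ for all $t$, with $C$ independent of $K$.
\item For all $K,L\ge1$ and $\epsilon>0$ there is $\delta>0$, and for each $\rho>0$ an integer $J$, with the following property. If $[c]_\rho\le\delta$, then for all $\lambda\ge0$,
\[
\|(2^{js}R_j^c\Sm h)_{j\ge J}\|_{L^p_w(\R;L^q_v(\ell^2))}\le\epsilon\|h\|_{L^p_w(\R;H^{s,q}_v)} .
\]
\end{enumerate}
Apart from the stated dependence, $C$, $\delta$ and $J$ depend only on $d,p,q,s,\theta,M,[w]_{A_p},[v]_{A_q}$.
\end{proposition}

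\begin{proof}
Part (1) follows from (F1), the multiplier bound and $|c_j|\le M$. The same argument gives (1) with $s$ replaced by $0$ or $\theta s$.

In Steps 1--4 we prove (2) for $s=0$, $p=q=2$ and $w=v=1$. There $\|\cdot\|$ is the norm of $L^2(\R\times\Dom)$, and implicit constants depend on $d,M,K,L$. Put
\[
h_k:=\K_k*_tP_kh,\qquad S_j:=\sum_{k\le j-3}h_k .
\]
The sequence $(h_k)$ is dyadic, and $\sum_k\|h_k\|^2\lesssim\|h\|^2$ because $\int\K_k\le1$. Let $\wt P_j=\wt\chi(2^{-j}D)$, where $\wt\chi\in C_c^\infty(\R^d\setminus\{0\})$ equals $1$ on $\{2^{-3}\le|\xi|\le2^3\}$. Comparing spectra gives, for $j\ge3$,
\begin{equation}\label{eq:bony}
R_j^c\Sm h=\sum_{|k-j|\le2}R_j^ch_k+P_j\big((\wt P_jc)S_j\big)+P_j\sum_{k\ge j+3}(\wt P_kc)h_k .
\end{equation}

\emph{Step 1: Local oscillations.} Let $\Theta_j$ be the probability density proportional to $(1+2^j|y|)^{-d-1}$, and set
\[
o_j(t,x)^2:=\iint\Theta_j(x-y)\Theta_j(x-z)|c(t,y)-c(t,z)|^2\dd y\dd z\le4M^2 .
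\]
The kernel defining $c_j$ is a probability density bounded by $C_K\Theta_j$. So Jensen's inequality gives
\begin{equation}\label{eq:o1}
\int\Theta_j(x-y)|c(t,y)-c_j(t,x)|^2\dd y\lesssim o_j(t,x)^2 .
\end{equation}
Next, for $Q=Q_j(x)$ we have
\begin{equation}\label{eq:o2}
\sum_{k\ge j}\int_Q|\wt P_kc(t,y)|^2\dd y\lesssim o_j(t,x)^2|Q| .
\end{equation}
To see this, note that $\wt P_k$ annihilates constants, so $c$ may be replaced by $c-c_j(t,x)$. Split this function into its parts on $3Q$ and off $3Q$. For the first part use Plancherel's theorem and \eqref{eq:o1}. For $y'\in Q$ and $y\notin3Q$, the kernel of $\wt P_k$ at $y'-y$ is at most $C2^{j-k}\Theta_j(x-y)$. By \eqref{eq:o1} the second part therefore contributes at most $C2^{j-k}o_j(t,x)$ pointwise on $Q$. This proves \eqref{eq:o2}.

Let $\Lambda\ge1$ and $\Lambda2^{-j}\le\rho$. Split the integral defining $o_j^2$ according to whether $y$ and $z$ both lie in $B_{\Lambda2^{-j}}(x)$. This gives
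\[
4^j\int_t^{t+4^{-j}}o_j(t',x)^2\dd t'\lesssim\Lambda^{2d+2}[c]_\rho+\Lambda^{-1}.
\]
Given $\eps\in(0,1)$, take $\Lambda=\eps^{-2}$, $\delta=\eps^2\Lambda^{-2d-2}$, and $J\ge3$ with $\Lambda2^{-J}\le\rho$. Then
\begin{equation}\label{eq:o3}
4^j\int_t^{t+4^{-j}}o_j(t',x)^2\dd t'\lesssim\eps^2\qquad\text{for all }j\ge J\text{ and all }t,x .
\end{equation}
We have $|h_k|^2\le\K_k*_t|P_kh|^2$ and $\K_k(t)\le L4^ke^{-4^kt}$. Hence \eqref{eq:o3} implies, for all $x,y$,
\begin{equation}\label{eq:o4}
\int_\R o_j(t,x)^2|h_k(t,y)|^2\dd t\lesssim\eps^2\int_\R|P_kh(t,y)|^2\dd t,\qquad j\ge J,\ |k-j|\le2 .
\end{equation}

\emph{Step 2: The first term in \eqref{eq:bony}.} The value $R^c_jh_k(t,x)$ is obtained by applying $P_j$ to $(c(t,\cdot)-c_j(t,x))h_k(t,\cdot)$ and evaluating at $x$. By the Cauchy--Schwarz inequality and \eqref{eq:o1}, $|R_j^ch_k|^2\lesssim o_j^2\,\Theta_j*_x|h_k|^2$. Now \eqref{eq:o4} gives
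\[
\sum_{j\ge J}\sum_{|k-j|\le2}\|R_j^ch_k\|^2\lesssim\eps^2\|h\|^2 .
\]

\emph{Step 3: The second term.} By \eqref{eq:o2} and \eqref{eq:o3}, the functions $|\wt P_jc|^2$, $j\ge J$, satisfy the parabolic Carleson condition of (F4) with $C_0\lesssim\eps^2$. Thus
\[
\sum_{j\ge J}\|(\wt P_jc)S_j\|^2\lesssim\eps^2\|N\|^2,\qquad N(t,x):=\sup_{j\ge J}\sup_{I_j(t)\times Q_j(x)}|S_j| .
\]
For $t'\in I_j(t)$ we have $|S_j(t')|\le|S_j(t)|+\sum_{k\le j}4^{-j}\M_t(\partial_th_k)(t)$. Together with (F3) this gives
\[
N\lesssim\M_x\Big(\sup_j|S_j|+\sup_k4^{-k}\M_t(\partial_th_k)\Big).
\]
Since $\partial_th_k=L4^kP_kh-(\lambda+L4^k)h_k$ and $\int\K_k=L4^k/(\lambda+L4^k)$, we have $\|\partial_th_k\|\le2L4^k\|P_kh\|$. By \eqref{eq:partial} and the maximal theorem, $\|N\|\lesssim\|h\|$.

\emph{Step 4: The third term.} Fix $t$, and test against a finitely supported sequence $(\psi_j)_{j\ge J}$ of norm one in $L^2(\Dom;\ell^2)$. With $\Psi_k=\sum_{J\le j\le k-3}P_j\psi_j$, the pairing is at most
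\begin{equation}\label{eq:hh}
\sum_{k\ge J}\int_\Dom|\wt P_kc|\,|h_k|\,|\Psi_k|\dd x .
\end{equation}
By (F3) and \eqref{eq:partial}, the function $\sup_k\sup_{Q_k(x)}|\Psi_k|$ has $L^2(\Dom)$-norm at most $C$.

By \eqref{eq:o2}, the functions $|\wt P_kc|^2$ satisfy the Carleson condition of (F4) with $C_0\lesssim1$. We claim that the functions $|\wt P_kc|^2\one_{\{o_k^2\le\eps\}}$ satisfy it with $C_0\lesssim\eps$. Indeed, given $Q$, consider the cubes $Q_k(y)\subseteq Q$ for which $o_k(t,y)^2\le\eps$. The maximal ones among them are disjoint. Applying \eqref{eq:o2} to each of these and summing proves the claim.

Split \eqref{eq:hh} according to whether $o_k^2\le\eps$ or $o_k^2>\eps$. The Cauchy--Schwarz inequality and (F4) bound it by a constant times
\[
\eps^{1/2}\|(h_k(t))_k\|_{L^2(\Dom;\ell^2)}+\eps^{-1/2}\|(o_k(t)h_k(t))_{k\ge J}\|_{L^2(\Dom;\ell^2)} .
\]
By \eqref{eq:o4}, the $L^2(\R)$-norm of this expression is at most $C\eps^{1/2}\|h\|$.

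Steps 2--4 show that $\mathcal R:h\mapsto(R_j^c\Sm h)_{j\ge J}$ has norm at most $C\eps^{1/2}$ from $L^2(\R\times\Dom)$ to $L^2(\R\times\Dom;\ell^2)$.

\emph{Step 5: Interpolation.} We have $|h_k|\le\M_tP_kh$. By (F1) and (F2), $\Sm$ is therefore bounded on every space $L^{p_1}_{w_1}(\R;H^{s_1,q_1}_{v_1})$ with $w_1\in A_{p_1}$ and $v_1\in A_{q_1}$, uniformly in $L$ and $\lambda$. For $\alpha<1$ close to $1$ define
\[
\frac1p=\frac{1-\alpha}2+\frac\alpha{p_1},\qquad\frac1q=\frac{1-\alpha}2+\frac\alpha{q_1},\qquad w_1=w^{p_1/(\alpha p)},\qquad v_1=v^{q_1/(\alpha q)} .
\]
Then $p_1\ge p$ and $q_1\ge q$, and the powers of $w$ and $v$ tend to $1$ as $\alpha\uparrow1$. By the reverse H\"older inequality we can fix $\alpha$ such that $w_1\in A_{p_1}$ and $v_1\in A_{q_1}$.

By (1) with $s=0$, the operator $\mathcal R$ is bounded on $L^{p_1}_{w_1}(L^{q_1}_{v_1})$. Complex interpolation with change of measure \cite[Chapter 5]{BL} shows that its norm on $L^p_w(L^q_v)$ is at most $C\eps^{(1-\alpha)/2}$. Finally, interpolate this bound with the bound at smoothness $\theta s$ provided by (1). The norm in (2) is then at most $C\eps^{(1-\alpha)(1-1/\theta)/2}$. Choose $\eps$ small.
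\end{proof}

\section{Main result}

\subsection{Assumptions}
We allow complex coefficients and $\C^m$-valued solutions. Besides the divergence form \eqref{eq:ops}, we treat the non-divergence form $\A u=-\sum_{i,l}a^{i,l}\partial_i\partial_lu$.

\begin{assumption}\label{a:main}
Let $\Dom\in\{\R^d,\T^d\}$, $\sigma\in\R$, $M\ge1$, $\theta>1$ and $\vartheta\in(0,1]$.
\begin{enumerate}[{\rm(1)}]
\item The pair $(p,q)$ is admissible, $w\in A_{p/2}(\R)$, $v\in A_q(\R^d)$, and $\max\{p,q\}\le\gamma<\infty$.
\item The maps $a^{i,l},b^l_n:[0,T]\times\Omega\times\Dom\to\C^{m\times m}$ are measurable for the product of the progressive and the Borel $\sigma$-algebra.
\item A.s., each matrix entry of $(b^l_n)_{n\ge1}$ satisfies $(\mathrm M_{1+\sigma})$. Each entry of $a^{i,l}$ satisfies $(\mathrm M_{1+\sigma})$ in the divergence case, and $(\mathrm M_\sigma)$ in the non-divergence case.
\item A.s., for all $t,x$, all $\xi\in\R^d$ and all $\eta\in\C^m$ with $|\eta|=1$,
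\begin{equation}\tag{$\mathrm P_\gamma$}
\Re(A(\xi)\eta,\eta)-\frac12\sum_{n\ge1}|B_n(\xi)\eta|^2-\frac{\gamma-2}2\sum_{n\ge1}\big(\Im(B_n(\xi)\eta,\eta)\big)^2\ge\vartheta|\xi|^2 .
\end{equation}
\end{enumerate}
\end{assumption}

By (3), the operators $\A:H^{2+\sigma,q}_v\to H^{\sigma,q}_v$ and $\B=(\B_n)_n:H^{2+\sigma,q}_v\to H^{1+\sigma,q}_v(\ell^2)$ are uniformly bounded. They are strongly progressively measurable by (2) and Pettis' theorem.

We record three properties of $(\mathrm P_\gamma)$. First, its left-hand side is concave in $(a,b)$, so the condition is preserved under averaging. Second, it remains true for slightly larger $\gamma$ if $\vartheta$ is halved. Third, if the $b^l_n$ are Hermitian, the last sum vanishes and the condition does not depend on $\gamma$. For real coefficients and symmetric $b^l_n$ it is then the condition in Assumption \ref{a:intro}, as one sees by splitting $\eta$ into real and imaginary parts.

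More generally, $|\Im(B_n(\xi)\eta,\eta)|\le|(B_n(\xi)-\Lambda)\eta|$ for every Hermitian matrix $\Lambda$. So the modified stochastic parabolicity condition of \cite[Definition 1.2]{DLZ} with exponent $\gamma$ implies $(\mathrm P_\gamma)$.

\subsection{Statements of the main results}
For $u_0\in H^{\sigma,q}_v$ put $\|u_0\|_{\mathrm{Tr}}:=\|t\mapsto e^{t\Delta}u_0\|_{L^p_w(0,T;H^{2+\sigma,q}_v)}$. For $v=1$ and $w(t)=|t|^\kappa$, this is equivalent to the norm of $B^{2+\sigma-2(1+\kappa)/p}_{q,p}$.

\begin{theorem}\label{t:main}
Let Assumption \ref{a:main} hold, with $\A$ in divergence or non-divergence form. There is $\delta>0$, depending only on
\begin{equation}\label{eq:params}
d,\ m,\ p,\ q,\ \gamma,\ \sigma,\ \theta,\ M,\ \vartheta,\ [w]_{A_{p/2}},\ [v]_{A_q},
\end{equation}
such that the following holds whenever $[a]_\rho+[b]_\rho\le\delta$ a.s.\ for some constant $\rho>0$.

Let $u_0$ be $\F_0$-measurable with $\|u_0\|_{\mathrm{Tr}}<\infty$ a.s. Let $f$ and $g$ be progressively measurable, with paths in $L^p_w(0,T;H^{\sigma,q}_v)$ and $L^p_w(0,T;H^{1+\sigma,q}_v(\ell^2))$ respectively. Then \eqref{eq:main} has a unique strong solution on $[0,T]$. Moreover, for every $r\in(0,\gamma]$ and every stopping time $\tau\le T$, each strong solution on $[0,\tau]$ satisfies
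\begin{equation}\label{eq:est}
\begin{aligned}
\|u\|_{L^r(\Omega;L^p_w(0,\tau;H^{2+\sigma,q}_v))}\le C\big(&\|u_0\|_{L^r(\Omega;\mathrm{Tr})}+\|f\|_{L^r(\Omega;L^p_w(0,\tau;H^{\sigma,q}_v))}\\
&+\|g\|_{L^r(\Omega;L^p_w(0,\tau;H^{1+\sigma,q}_v(\ell^2)))}\big).
\end{aligned}
\end{equation}
The constant $C$ depends only on \eqref{eq:params}, $r$, $\rho$ and $T$.
\end{theorem}

Theorem \ref{t:intro} is the divergence case with $\sigma=-1$ and $\gamma=\max\{p,q,r\}$.

\begin{remark}[Comparison with \cite{AV}]
Let $v=1$. Suppose that $c$ is bounded in $C^\alpha$ with $\alpha>|s|$. By \cite[Proposition 4.1]{AV}, it satisfies $(\mathrm M_s)$ for any $\theta>1$ with $\theta|s|<\alpha$. Also $[c]_\rho\to0$ as $\rho\downarrow0$. Since real diagonal matrices are Hermitian, the hypotheses of \cite[Theorems 5.2 and 5.3]{AV} imply ours for every $\gamma$.

Now take $r=p$ and $w(t)=|t|^\kappa$ with $\kappa\in[0,\frac p2-1)\cup\{0\}$. Then Theorem \ref{t:main} gives the property $\mathcal{SMR}_{p,\kappa}$ of \cite[Definition 2.3]{AV}. The transference principle \cite[Proposition 2.6]{AV}, with $-\Delta$ as reference operator, upgrades it to $\mathcal{SMR}^\bullet_{p,\kappa}$. So the fractional time regularity and the maximal estimates in \cite[Theorem 5.2]{AV} also hold under our hypotheses, on both $\R^d$ and $\T^d$.
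\end{remark}

The core of the proof is the following a priori estimate.

\begin{lemma}\label{l:apriori}
Let Assumption \ref{a:main} hold with $\gamma>2$. There is $\delta>0$ as in Theorem \ref{t:main} such that, if $[a]_\rho+[b]_\rho\le\delta$ a.s., then \eqref{eq:est} with $r=\gamma$ and $\tau=T$ holds for all strong solutions $u\in L^\gamma(\Omega;L^p_w(0,T;H^{2+\sigma,q}_v))$ with $u_0=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}]
Increasing $\gamma$ slightly, we may assume $\gamma>2$. Subtracting $e^{t\Delta}u_0$ from $u$, we may assume $u_0=0$. Let $\mathbb D$ be the Banach space of progressively measurable pairs $(f,g)$ for which the norms in \eqref{eq:est} with $r=\gamma$ and $\tau=T$ are finite.

\emph{Step 1: Existence for data in $\mathbb D$.} First let $\A=-\Delta$ and $\B=0$. Replace $(f,g)$ by $\chi(2^{-k}D)(f,g)$. On functions with spectrum in a fixed ball, $\Delta$ is a bounded operator. So there is a solution in $L^\gamma(\Omega;C([0,T];H^{2+\sigma,q}_v))$. By Lemma \ref{l:apriori}, these solutions converge as $k\to\infty$ to a solution with data $(f,g)$.

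For general coefficients, let $\mathbb U$ consist of all $u\in L^\gamma(\Omega;L^p_w(0,T;H^{2+\sigma,q}_v))$ of the form $u=\int_0^\cdot\Phi\dd t+\sum_n\int_0^\cdot\Gamma_n\dd W^n$ with $(\Phi,\Gamma)\in\mathbb D$. This is a Banach space under the sum of the norms of $u$ and $(\Phi,\Gamma)$. For $\alpha\in[0,1]$, the pairs $(\alpha\A-(1-\alpha)\Delta,\alpha\B)$ satisfy the hypotheses of Lemma \ref{l:apriori} with the same constants. Hence the operators
\[
\mathbb U\to\mathbb D,\qquad u\mapsto\big(\Phi+\alpha\A u-(1-\alpha)\Delta u,\ \Gamma-\alpha\B u\big)
\]
are bounded below uniformly in $\alpha$. The one for $\alpha=0$ is onto. By the method of continuity, so is the one for $\alpha=1$.

\emph{Step 2: Stopped estimates.} Let $u$ be a strong solution on $[0,\tau]$. We prove \eqref{eq:est} for $r=\gamma$. By stopping earlier and using monotone convergence, we may assume that the pathwise norms of $u,f,g$ on $(0,\tau)$ are bounded.

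Let $\wt u\in\mathbb U$ solve the stochastic heat equation with data $\one_{[0,\tau]}(f-\A u-\Delta u,\ \B u+g)$. On $[0,\tau]$, the difference $\wt u-u$ solves the deterministic heat equation with zero data, so it vanishes. Thus $\wt u$ solves \eqref{eq:main} on $[0,T]$ with data $\one_{[0,\tau]}(f,g)$ and with operators equal to $(\A,\B)$ on $[0,\tau]$ and to $(-\Delta,0)$ afterwards. These operators satisfy the hypotheses of Lemma \ref{l:apriori} with the same constants. This gives \eqref{eq:est} for $r=\gamma$, and in particular uniqueness.

For $r<\gamma$, apply (F6) with $\alpha=r/\gamma$ to the $\gamma$-th powers of the pathwise norms on $(0,t\wedge\tau)$.

\emph{Step 3: General data.} Let $\tau_k$ be the first time at which the sum of the pathwise norms of $f$ and $g$ reaches $k$, and $\tau_k=T$ if there is no such time. Step 1 gives solutions with data $\one_{[0,\tau_k]}(f,g)$. By Step 2 they are consistent on $[0,\tau_k]$. Since a.s.\ $\tau_k=T$ for large $k$, they define a strong solution on $[0,T]$.
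\end{proof}

\subsection{Proof of Lemma \ref{l:apriori}}
After halving $\vartheta$, we may assume that $(\mathrm P_{2\nu})$ holds for some $\nu$ with $2\nu>\gamma$. The parameters $K,L,\epsilon,J,\lambda$ of Section \ref{s:comm} are chosen in Step 5. Until then, constants depend only on \eqref{eq:params}.

Multiplying $u,f,g$ by $e^{-\lambda t}$ changes their norms by a factor of at most $e^{\lambda T}$. So we may assume that
\begin{equation}\label{eq:damped}
\mathrm du=(-\lambda u+\Phi)\dd t+\sum_n\Gamma_n\dd W^n,\qquad\Phi=f-\A u,\quad\Gamma=\B u+g .
\end{equation}
Let $\X$ be as in Proposition \ref{p:gronwall}, with $S=(\Dom,v\dd x)$. For a process $h$, write $\|h\|_s$ for its norm in $L^\gamma(\Omega;L^p_w(0,T;H^{s,q}_v))$. For a sequence, put $\|(h_j)\|_s=\|(2^{js}h_j)\|_\X$. Set
\[
u_j=P_ju,\qquad\mathcal N=\|u\|_{2+\sigma}<\infty,\qquad\mathcal D=\|f\|_\sigma+\|g\|_{1+\sigma}.
\]
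Then $\|\Phi\|_\sigma+\|\Gamma\|_{1+\sigma}\le C(\mathcal N+\mathcal D)$.

\emph{Step 1: Local norms.} Fix $j\ge1$ and $x\in\Dom$. For a small $\eps_0\in(0,1]$, to be fixed in Step 2, let
\[
\phi(y)=(1+\eps_0^24^j|y-x|^2)^{-d-1},\qquad\|h\|_\phi=2^{jd/2}\|\phi h\|_{L^2(\R^d)} .
\]
With constants independent of $\eps_0$,
\begin{equation}\label{eq:phi}
|\nabla\phi|\le C\eps_02^j\phi,\qquad|\nabla^2\phi|\le C\eps_0^24^j\phi,\qquad\phi(y)\le C(1+2^j|y-z|)^{2d+2}\phi(z).
\end{equation}
Let $\psi$ be a Schwartz function and $\psi_j=2^{jd}\psi(2^j\cdot)$. By the last inequality, $\|\psi_j*h\|_\phi+|\psi_j*h(x)|\le C_\psi\|h\|_\phi$. Suppose that $h$ has spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Then $h$ and $2^{-j}\nabla h$ can be recovered from each other, and from themselves, by such convolutions. Therefore
\begin{equation}\label{eq:bern}
\|\nabla h\|_\phi\eqsim2^j\|h\|_\phi,\qquad|h(x)|\le C\|h\|_\phi,
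\end{equation}
again uniformly in $\eps_0$. If $h$ has spectrum in $\{|\xi|\le2^{j+2}\}$, then (F3) gives
\begin{equation}\label{eq:peetre}
\|(1+2^j|\cdot-x|)h\|_\phi\le C_{\eps_0}\M_xh(x).
\end{equation}
This estimate remains true with $\M_xh(x')$ on the right when $|x'-x|\le2^{-j}$. So by (F2), the map $h\mapsto\phi P_jh$ is bounded from $H^{\sigma,q}_v$ to $H^{2,2}(\R^d)$. In particular, $U:=2^{jd/2}\phi u_j$ is an It\^o process in $H^{2,2}(\R^d)$.

\emph{Step 2: The local energy inequality.} Let $\bar\A$ and $\bar\B$ be the operators in the variable $y$ whose coefficients are the mollified values $\bar a=a_j(t,x)$ and $\bar b=b_j(t,x)$. These do not depend on $y$. By concavity they satisfy $(\mathrm P_{2\nu})$. Put
\[
F'=P_jf+\bar\A u_j-P_j\A u,\qquad G'=P_jg+P_j\B u-\bar\B u_j .
\]
Then
\[
\mathrm dU+(\bar\A+\lambda)U\dd t=F\dd t+\sum_n(\bar\B_nU+G_n)\dd W^n,
\]
where $F=2^{jd/2}([\bar\A,\phi]u_j+\phi F')$ and $G=2^{jd/2}([\phi,\bar\B]u_j+\phi G')$. In this step, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\R^d)$. By \eqref{eq:phi} and \eqref{eq:bern}, for small $\eps_0$ and some $c_0>0$,
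\begin{equation}\label{eq:FG}
\|\nabla U\|\ge c_02^j\|U\|,\qquad2^{-j}\|F\|+\|G\|\le C\eps_02^j\|U\|+2^{-j}\|F'\|_\phi+\|G'\|_\phi .
\end{equation}
By It\^o's formula, $X=\|U\|^2$ satisfies $\mathrm dX=D\dd t+\sum_nY_n\dd W^n$ with
\[
D=-2\Re(\bar\A U,U)-2\lambda X+2\Re(F,U)+\|\bar\B U+G\|^2,\qquad Y_n=2\Re(\bar\B_nU+G_n,U).
\]
Normalize the Fourier transform to be unitary, and let $\bar B_n(\xi)=\sum_l\bar b^l_n\xi_l$. Plancherel's theorem and the Cauchy--Schwarz inequality give
\[
\big(\Re(\bar\B_nU,U)\big)^2=\Big(\int\Im(\bar B_n\widehat U,\widehat U)_{\C^m}\dd\xi\Big)^2\le\|U\|^2\int\frac{(\Im(\bar B_n\widehat U,\widehat U)_{\C^m})^2}{|\widehat U|^2}\dd\xi .
\]
Apply $(\mathrm P_{2\nu})$ with $\eta=\widehat U(\xi)/|\widehat U(\xi)|$, multiply by $|\widehat U(\xi)|^2$, and integrate. This yields
\[
-2\Re(\bar\A U,U)+\|\bar\B U\|^2+(2\nu-2)\sum_n\frac{(\Re(\bar\B_nU,U))^2}{\|U\|^2}\le-2\vartheta\|\nabla U\|^2 .
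\]
The terms containing $F$ or $G$ contribute at most $2\|F\|\|U\|+C\|\nabla U\|\|G\|+C\|G\|^2$. By Young's inequality and the first bound in \eqref{eq:FG},
\[
D+\frac{\nu-1}2\frac{|Y|^2}X\le-\vartheta c_0^24^jX+C(4^{-j}\|F\|^2+\|G\|^2).
\]
Insert the second bound in \eqref{eq:FG}, and fix $\eps_0$ so small that the term $C\eps_0^24^jX$ is absorbed. With $c_1=\vartheta c_0^2/2$ we obtain
\begin{equation}\label{eq:local}
(X,H)\in\G(\nu,c_14^j),\qquad H:=C\big(4^{-j}\|F'\|_\phi^2+\|G'\|_\phi^2\big).
\end{equation}

\emph{Step 3: High frequencies.} Apply $R^c_j$ entrywise to matrix coefficients. In the divergence case, $\bar\A u_j-P_j\A u=\sum_{i,l}\partial_ie^{i,l}$, where
\[
e^{i,l}=P_j(a^{i,l}\partial_lu)-\bar a^{i,l}\partial_lu_j=R_j^{a^{i,l}}\partial_lu+(a_j^{i,l}-\bar a^{i,l})\partial_lu_j .
\]
The first expression shows that \eqref{eq:bern} applies to $e^{i,l}$. In the second, $|a_j(y)-\bar a|\le CK^{-1}2^j|y-x|$ by \eqref{eq:cj}. The term $P_j\B u-\bar\B u_j$ has the same form as $e^{i,l}$. Hence \eqref{eq:peetre} gives, at the point $x$,
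\[
\sqrt H\le C\Big(2^{-j}\M_xP_jf+\M_xP_jg+\M_xR_j^a\nabla u+\M_xR_j^b\nabla u+K^{-1}\M_x\nabla u_j\Big).
\]
In the non-divergence case, $\bar\A u_j-P_j\A u=\sum_{i,l}\big(R_j^{a^{i,l}}\partial_i\partial_lu+(a_j^{i,l}-\bar a^{i,l})\partial_i\partial_lu_j\big)$. The same bound then holds with $2^{-j}R_j^a\nabla^2u$ in place of $R_j^a\nabla u$, and with the additional term $K^{-1}2^{-j}\M_x\nabla^2u_j$.

Multiply $X$ and $H$ in \eqref{eq:local} by $4^{j(1+\sigma)}$, and apply Proposition \ref{p:gronwall} to the family indexed by $j\ge J$ and $x\in\Dom$. By \eqref{eq:bern}, $|u_j(t,x)|^2\le CX$. Using also (F1) and (F2), we get
\begin{equation}\label{eq:high}
\|(u_j)_{j\ge J}\|_{2+\sigma}\le C\big(\mathcal D+K^{-1}\mathcal N+\mathcal E(u)\big),
\end{equation}
where
\[
\mathcal E(u):=\|(R_j^a\nabla u)_{j\ge J}\|_{1+\sigma}+\|(R_j^b\nabla u)_{j\ge J}\|_{1+\sigma}.
\]
In the non-divergence case, the first term of $\mathcal E(u)$ is $\|(R_j^a\nabla^2u)_{j\ge J}\|_\sigma$ instead.

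\emph{Step 4: Low frequencies and time regularity.} Assume $\lambda\ge L4^J$. By \eqref{eq:damped}, Corollary \ref{c:OU} applies to $2^{j(1+\sigma)}u_j$, $j<J$, with $\mu_j=\lambda\ge L4^j$. This gives
\begin{equation}\label{eq:low}
\|(u_j)_{j<J}\|_{2+\sigma}\le CL^{-1/2}(\|\Phi\|_\sigma+\|\Gamma\|_{1+\sigma})\le CL^{-1/2}(\mathcal N+\mathcal D).
\end{equation}
Extend $u$ by zero outside $[0,T]$, and put $z_k=u_k-\K_k*_tu_k$. Then $(z_k)$ is dyadic and $u-\Sm u=\sum_kz_k$. From \eqref{eq:T} and \eqref{eq:damped} we find, on $[0,T]$,
\[
\mathrm dz_k=\big(-(\lambda+L4^k)z_k+P_k\Phi\big)\dd t+\sum_nP_k\Gamma_n\dd W^n,\qquad z_k(0)=0 .
\]
Corollary \ref{c:OU} with $\mu_k=\lambda+L4^k$, together with (F1), gives
\begin{equation}\label{eq:time}
\|u-\Sm u\|_{2+\sigma}\le CL^{-1/2}(\mathcal N+\mathcal D).
\end{equation}

\emph{Step 5: Conclusion.} Given $K,L,\epsilon$, let $\delta$ and $J$ be such that Proposition \ref{p:comm}(2) applies to all entries of $a$ and $b$. Take $\lambda=L4^J$. Note that $\Sm$ commutes with $\nabla$. Apply Proposition \ref{p:comm} for each fixed $\omega$, using part (1) for $u-\Sm u$ and part (2) for $\Sm u$. With \eqref{eq:time} this gives
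\[
\mathcal E(u)\le\mathcal E(u-\Sm u)+\mathcal E(\Sm u)\le CL^{-1/2}(\mathcal N+\mathcal D)+C\epsilon\,\mathcal N .
\]
Combining this with \eqref{eq:high}, \eqref{eq:low} and (F1), we arrive at
\[
\mathcal N\le C\mathcal D+C(K^{-1}+L^{-1/2}+\epsilon)\,\mathcal N,
\]
where $C$ depends only on \eqref{eq:params}. Choose $K,L,\epsilon$ so that the coefficient of $\mathcal N$ on the right is at most $\frac12$. This fixes $\delta$ in terms of \eqref{eq:params}, and $J$ and $\lambda$ in terms of \eqref{eq:params} and $\rho$. Since $\mathcal N<\infty$, we conclude that $\mathcal N\le2C\mathcal D$. \qed

\begin{remark}[Two endpoint classes]\label{r:endpoint}
Let $v=1$ and $s>0$. For any entry $c$ of the coefficients, $(\mathrm M_s)$ may be replaced by a uniform bound in $W^{s,\infty}$ if $s$ is an integer, or in $H^{s,q}$ if $s>d/q$. In particular, the non-divergence case with $\sigma=0$ allows $a\in\mathrm{VMO}_x$ and $b$ Lipschitz in $x$.

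To see this, write $c=c'+c''$, where $c'$ is a mollification of $c$ in $x$ with $\|c''\|_\infty\le\epsilon$. By the Leibniz rule, or by \cite[Proposition 4.1(1)]{AV} and Sobolev embedding, there is $\alpha>0$ with
\[
\|(2^{js}R_j^{c''}h)_j\|_{L^q(\ell^2)}\le C\epsilon\|h\|_{H^{s,q}}+C\|h\|_{H^{s-\alpha,q}} .
\]
Here $C$ does not depend on the mollification, and neither does the bound of Proposition \ref{p:comm}(1) for $c'$. Since $c'$ is smooth, Proposition \ref{p:comm}(2) applies to it for large $J$. So the only new term in Step 5 is $C\|u\|_{2+\sigma-\alpha}\le C2^{-J\alpha}\mathcal N+C\|(u_j)_{j<J}\|_{2+\sigma}$. It is absorbed by enlarging $J$ and using \eqref{eq:low}.
\end{remark}

\section{Optimality}\label{s:opt}

The case $p=2<q$ has to be excluded already for the stochastic heat equation \cite{NVW}. We now test conditions (3) and (4) of Assumption \ref{a:main}. For $\beta\in\R\setminus\{0\}$ consider
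\begin{equation}\label{eq:model}
\mathrm du=(\partial_x^2u-\partial_xF)\dd t+\ii\beta\,\partial_xu\dd W\quad\text{on }\R,\qquad u(0)=0 .
\end{equation}
This is the complex form of the real $2\times2$ system from \cite{KL}; see also \cite{DLZ}. For it, $(\mathrm P_\gamma)$ holds if and only if $\gamma<\gamma_0:=1+2/\beta^2$.

\begin{proposition}\label{p:sharp}
Let $(p,q)$ be admissible and $r\in(0,\infty)$. The estimate
\begin{equation}\label{eq:modelest}
\|\partial_xu\|_{L^r(\Omega;L^p(0,1;L^q(\R)))}\le C\|F\|_{L^p(0,1;L^q(\R))}
\end{equation}
holds for all deterministic $F$ and all strong solutions of \eqref{eq:model} if and only if $\max\{p,q,r\}<\gamma_0$.
\end{proposition}

The dependence on the moment is known from \cite{BV,KL,DLZ}. The dependence on $q$ contrasts with \cite{BV}, where equations without forcing are studied and $q$ plays no role.

\begin{proof}
Sufficiency follows from Theorem \ref{t:main}. For necessity, put $\alpha=1+\beta^2/2$ and $\xi_j=4^j$ for $j\ge1$. Let $\psi$ be a Schwartz function with $\|\psi\|_{L^2}=1$ and with $\widehat\psi$ even and supported in $[-1,1]$. Put $\psi_j(x)=e^{\ii\xi_jx}\psi(x-j)$ and $F=\sum_jc_j(t)\psi_j$, with finitely many bounded functions $c_j\ge0$. Since $\sum_j|\psi_j|$ is bounded and $\psi\in L^1$,
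\[
\|F(t)\|_{L^q}\lesssim\|(c_j(t))_j\|_{\ell^q},\qquad\|((\partial_xu(t),\psi_j))_j\|_{\ell^q}\lesssim\|\partial_xu(t)\|_{L^q}.
\]
The solution is given by
\[
\widehat{\partial_xu}(t,\xi)=\xi^2\int_0^te^{-\alpha\xi^2(t-t')-\beta\xi(W_t-W_{t'})}\widehat F(t',\xi)\dd t' .
\]
The $\psi_j$ have disjoint spectra. The probability measure $|\widehat\psi_j|^2\dd\xi$ has mean $\xi_j$ and variance at most $1$, and $\xi^2\ge\xi_j^2/2$ on its support. So Jensen's inequality gives, for $t\le1$,
\[
(\partial_xu(t),\psi_j)\ge\tfrac12e^{-\alpha}Z_j(t),\qquad Z_j(t):=\xi_j^2\int_0^te^{-\alpha\xi_j^2(t-t')-\beta\xi_j(W_t-W_{t'})}c_j(t')\dd t' .
\]
Thus \eqref{eq:modelest} implies
\begin{equation}\label{eq:Z}
\|(Z_j)_j\|_{L^r(\Omega;L^p(0,1;\ell^q))}\lesssim\|(c_j)_j\|_{L^p(0,1;\ell^q)} .
\end{equation}
For a Brownian motion $B$ let $I_R(B)=\int_0^Re^{-\alpha\tau-\beta B_\tau}\dd\tau$. By Dufresne's identity \cite{Duf}, $2/(\beta^2I_\infty)$ has the gamma distribution with shape $2\alpha/\beta^2$. This holds for all $\alpha>0$ and $\beta\ne0$. In our case the shape is $\gamma_0$, so $\E I_\infty^k=\infty$ for $k\ge\gamma_0$.

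Extend $W$ to a two-sided Brownian motion, and set $B^{j,t}_\tau=\xi_j(W_t-W_{t-\tau/\xi_j^2})$. If $c_j=1$, then $Z_j(t)\ge I_R(B^{j,t})$ whenever $\xi_j^2t\ge R$.

\emph{Case $q\ge\gamma_0$.} Take $c_j=1$ for $j\le N$, and $c_j=0$ otherwise. For fixed $t>0$, the sequence $(B^{j,t})_j$ is an orbit of a Brownian scaling, which is ergodic. By Birkhoff's theorem, $\liminf_NN^{-1}\sum_{j\le N}Z_j(t)^q\ge\E I_R^q$ a.s.\ for every $R$. Hence this limit is infinite, and Fatou's lemma contradicts \eqref{eq:Z}.

\emph{Case $p\ge\gamma_0$.} Take a single $c_j=1$. The stationary process $t\mapsto I_R(B^{j,t})^p$ has finite variance independent of $j$. Its values at times more than $R\xi_j^{-2}$ apart are independent. So its integral over $(R\xi_j^{-2},1)$ tends to $\E I_R^p$ in probability as $j\to\infty$. Since $R$ is arbitrary, $\|Z_j\|_{L^p(0,1)}\to\infty$ in probability. This contradicts \eqref{eq:Z}.

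\emph{Case $r\ge\gamma_0$.} Take a single $c_j=\one_{[0,\xi_j^{-2}]}$. For $\tau\ge0$,
\[
Z_j(\xi_j^{-2}(1+\tau))=Z_j(\xi_j^{-2})\,e^{-\alpha\tau-\beta B_\tau},
\]
where $Z_j(\xi_j^{-2})$ has the law of $I_1$ and $B$ is a Brownian motion independent of it. Letting $j\to\infty$ in \eqref{eq:Z} gives $\E\big(\int_0^\infty e^{-p\alpha\tau-p\beta B_\tau}\dd\tau\big)^{r/p}<\infty$. By Dufresne's identity with $(p\alpha,p\beta)$, this forces $r/p<\gamma_0/p$, a contradiction.
\end{proof}

Proposition \ref{p:sharp} shows that the exponent in $(\mathrm P_\gamma)$ is optimal for the class of systems considered. We do not claim that $(\mathrm P_\gamma)$ is necessary for each individual system.

Finally, $(\mathrm M_s)$ with $\theta=1$ is just the condition that the coefficients act boundedly on $H^{s,q}_v$. The next example shows that this is not enough, even for continuous coefficients. It is of a type familiar from the theory of Sobolev multipliers \cite{MS}.

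\begin{example}
Let $d=q=2$, $m=1$, $\sigma=0$, $b=0$, $g=0$ and $w=v=1$. Put $\ell(x)=\log(1/|x|)$. Let $\varphi$ be a smooth cutoff with values in $[0,1]$, supported in $\{|x|<e^{-4}\}$ and equal to $1$ near $0$. Define
\[
a(x)=I-\frac{2\varphi(x)}{\ell(x)}\,\frac{x^\perp\otimes x^\perp}{|x|^2}.
\]
Then $a$ is uniformly continuous, $\frac12I\le a\le I$, and $|\nabla a|\lesssim(|x|\ell)^{-1}$ on the support of $\varphi$. By the Hardy--Leray inequality
\[
\int_{B_1}\frac{|h|^2}{|x|^2\ell^2}\dd x\le4\int_{B_1}|\nabla h|^2\dd x,\qquad h\in H^{1,2}_0(B_1),
\]
the entries of $a$ are multipliers on $H^{1,2}$.

Let $V=x_1\ell(x)$. A computation in polar coordinates shows that $\operatorname{div}(a\nabla V)=0$ where $\varphi=1$. This holds weakly across the origin, since $|\nabla V|\lesssim\ell$. On the other hand, $\Delta V=-2x_1/|x|^2$ is not square integrable near $0$.

Let $\wt\varphi$ be a smooth cutoff which equals $1$ near $0$ and is supported where $\varphi=1$. Then $u=t\wt\varphi V$ solves \eqref{eq:main} in divergence form, with $u_0=0$ and some $f\in L^\infty(0,T;L^2)$. By the energy estimate, it is the only solution in $L^2(0,T;H^{1,2})$. But $u(t)\notin H^{2,2}$ for $t>0$. Hence Theorem \ref{t:main} is false for $\theta=1$.
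\end{example}

\end{document}
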